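\documentclass{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mlemma}{Main Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
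\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Str}{Str}

\title{Rational points without free curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a projective variety over the function field of a curve has a rational point if its rational curves of expected dimension span the tangent space at one smooth geometric point. This extends the theorem of de Jong and Starr to a class of varieties that need not contain any free rational curve.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The existence of rational points over the function field $K$ of a curve over an algebraically closed field $k$ was first established by Tsen, for hypersurfaces of low degree. It was extended in \cite{GHS} to rationally connected varieties in characteristic zero, and in \cite{dJS} to \emph{separably} rationally connected varieties in any characteristic. Here we replace separability by a condition on \emph{dimensions}.

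The motivating question, in the tradition of Lang and Manin, is whether every smooth Fano variety over $K$ has a rational point. Its analogue over finite fields is a theorem of Esnault \cite{E}. In characteristic $p$ the question cannot be reduced to \cite{dJS}, since Waldron and Witaszek \cite{WW} have constructed a smooth Fano fourfold which is not separably rationally connected. Singular examples were found earlier by Koll\'ar \cite{K1}.

Let $f\colon \bP^1\to X$ be a rational curve in the smooth locus of a variety, with $f(0)=x$. Deformation theory gives
\begin{equation}\label{e:1}
 \dim_{[f]}\Hom(\bP^1,X;0\mapsto x)\ \geq\ \deg f^*T_X .
\end{equation}
If $f$ is free, this scheme is smooth at $[f]$ and equality holds. We call $f$ \emph{flat} whenever equality holds. In characteristic $p$ a flat curve through a general point may have obstructed deformations and lie on an everywhere nonreduced component.

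Our \emph{main result} is Theorem~\ref{t:main}: \emph{if flat curves span the tangent space at one smooth geometric point of a projective variety $X$ over $K$, then $X(K)\neq\emptyset$}. It contains the theorem of \cite{dJS}. It also applies, in every positive characteristic, to Fano varieties with no free rational curve; see Corollary~\ref{c:covers}.

The plan of deforming a multisection until a section splits off is that of \cite{GHS,dJS}, and the use of combs goes back to \cite{KMM}. In \cite{GHS,dJS} teeth are attached until the obstruction group vanishes. This is impossible here, because each tooth may bring obstructions of its own. Instead, we divide the equations coming from the handle by the smoothing parameter and count dimensions. The device of enlarging the base to absorb obstructions appears in \cite{Pa}. The relation among tangent vectors that results is familiar from genus one stable maps \cite{Z}.

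\emph{The question for arbitrary smooth Fano varieties is not settled here}, since their rational curves may all move in families of excess dimension. Section~\ref{s:3} gives a partial substitute in that case. A free action of $\mu_p$ or $\alpha_p$ on a smooth projective variety produces twisted forms without rational points. Theorem~\ref{t:vir} shows that it also forces Gromov--Witten invariants with a $\lambda_g$ insertion to vanish, in every positive genus for $\mu_p$ and in genus one for $\alpha_p$.

\section{Preliminaries}\label{s:1}

Throughout, $k$ is algebraically closed and varieties are quasi-projective and geometrically integral. The characteristic is arbitrary until Section~\ref{s:3}.

\subsection{Deformations of sections}\label{s:def}
Let $\Lambda$ be a complete noetherian local $k$-algebra with residue field $k$. Let $\fC$ be a flat formal deformation over $\Lambda$ of a projective nodal curve $C$, let $\fY\to\fC$ be smooth, and let $\sigma$ be a section of the special fibre $Y\to C$. Let $D\subset\fC$ be a union of disjoint sections in the smooth locus, and fix an extension of $\sigma$ over $D$. The deformations of $\sigma$ with this restriction to $D$ are pro-represented by a ring
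\begin{equation}\label{e:2}
 \Lambda[[x_1,\dots,x_{h^0}]]/(r_1,\dots,r_{h^1}),\qquad
 h^i=h^i\bigl(C,\sigma^*T_{Y/C}(-D)\bigr).
\end{equation}
See \cite[I.2 and II.1]{K2}. Inequality \eqref{e:1} is a special case.

We also use Grothendieck's existence theorem: a morphism from the completion of a projective $\Lambda$-scheme to that of a separated $\Lambda$-scheme of finite type is algebraic.

\subsection{Flat curves}
Let $Y$ be a smooth variety over an algebraically closed field, and let $w$ be the coordinate on $\bP^1$. For $f\colon\bP^1\to Y$ with $f(0)=y$, put
\[
 v(f)=df(\partial_w)|_{w=0}\in T_yY.
\]

\begin{defn}
The curve $f$ is \emph{flat} if $\Hom(\bP^1,Y;0\mapsto y)$ has dimension $\deg f^*T_Y$ at $[f]$. The point $y$ is \emph{good} if the vectors $v(f)$, for flat $f$ with $f(0)=y$, span $T_yY$.
\end{defn}

Rescaling $w$ preserves flatness and rescales $v(f)$. If $f$ is very free, then $H^1(f^*T_Y(-2))=0$. Hence nearby curves are flat and $v$ is smooth at $[f]$, so $f(0)$ is good.

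\begin{lemma}\label{l:open}
Let $\mathcal{Y}\to S$ be a smooth quasi-projective morphism of noetherian schemes. The points which are good in their geometric fibre form an open subset of $\mathcal{Y}$.
\end{lemma}

\begin{proof}
Consider evaluation at $0$, $\Hom_S(\bP^1,\mathcal{Y})\to\mathcal{Y}$. By \eqref{e:1} and semicontinuity, the flat curves form an open subscheme $H$. It is flat over $\mathcal{Y}$, since it is locally cut out in a smooth $\mathcal{Y}$-scheme by equations which form a regular sequence on the fibres \cite[II.1.7]{K2}. Let $n$ be the relative dimension. The $n$-tuples with independent tangent vectors form an open subscheme of $H\times_{\mathcal{Y}}\dots\times_{\mathcal{Y}}H$. Its image is open, and is the set of good points.
\end{proof}

\subsection{Smooth models}\label{s:neron}
Let $C$ be a smooth curve and $\mathcal{Z}\to C$ a flat morphism of finite type. Suppose that a section $\sigma$ sends the generic point into the smooth locus. N\'eron's smoothening process \cite[Sections 3.1--3.4]{BLR} shows that, after finitely many blow-ups at the non-smooth points lying on the section, the lift of $\sigma$ lies in the smooth locus. The process is usually stated for a smooth generic fibre. One reduces to that case because finitely many such blow-ups separate $\sigma$ from the closure of the non-smooth locus of the generic fibre.

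\section{Rational points in terms of flat curves}\label{s:2}

\subsection{Setup}\label{s:setup}
Let $\cC\to\Spec k[[s]]$ be flat and projective, with special fibre a connected nodal curve $C$, and let $\fC$ be its completion. Let $\fY\to\fC$, $\sigma$ and $D$ be as in Section~\ref{s:def}, and write $\sigma_D$ for the given section over $D$. We assume:
\begin{equation}\label{e:star}
 \text{each component of $C$ has infinitely many points $c$ with $\sigma(c)$ good in $Y_c$.}\tag{$*$}
\end{equation}
By smoothness we may enlarge $D$ and extend $\sigma_D$. We may therefore assume that
\[
 T:=\sigma^*T_{Y/C}(-D)\quad\text{satisfies}\quad H^0(C,T)=0.
\]
Put $O=H^1(C,T)$ and $h=\dim O$.

\subsubsection{The teeth}
For a smooth point $c\notin D$ with local parameter $z$, let $\delta_c\colon T_{\sigma(c)}Y_c\to O$ send $v$ to the obstruction class of the principal part $v/z$. By Serre duality, a nonzero linear form on $O$ is a section of $T^\vee\otimes\omega_C$, and it kills the image of $\delta_c$ only if it vanishes at $c$. On some component of $C$ it has only finitely many zeros.

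By \eqref{e:star} we can thus choose, one at a time, distinct smooth points $c_1,\dots,c_{2h}\notin D$ and flat curves $f_i\colon\bP^1\to Y_{c_i}$ with $f_i(0)=\sigma(c_i)$ such that
\[
 \{\delta_{c_i}v(f_i)\}_{i\le h}\quad\text{and}\quad\{\delta_{c_i}v(f_i)\}_{i>h}
\]
are both bases of $O$. Some vector of $O$ has all its coordinates nonzero in both bases. After rescaling the $f_i$ we may therefore assume
\begin{equation}\label{e:3}
 \sum_{i=1}^{2h}\delta_{c_i}v(f_i)=0 .
\end{equation}
Let $Q_i\subset\Hom(\bP^1,Y_{c_i};0\mapsto\sigma(c_i))$ be the open subscheme of flat curves with the same anticanonical degree as $f_i$. Then $Q=\prod Q_i$ has pure dimension
\[
 q=\sum_i\deg f_i^*T_{Y_{c_i}}.
\]
The left side of \eqref{e:3} defines a morphism $\kappa\colon Q\to O$, which vanishes at $f=(f_i)$.

Set $s=t^2$. Let $\cC'$ be the blow-up of $\cC\otimes k[[t]]$ at $c_1,\dots,c_{2h}$, with completion $\fC'$. Its special fibre $C'$ is $C$ with a copy of $\bP^1$ attached at each $c_i$. At the new node, $\cC'$ has equation $zw=t$, where $z$ lifts the chosen parameter at $c_i$. The maps $\sigma$ and $f_i$ together define a $C$-morphism $\tau_0\colon C'\to Y$.

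\subsubsection{Regluing the target}
Remove from each component of $C$ one smooth point, away from $D$ and the $c_i$, to obtain an affine open set $U_1$. Let $U_2$ be an affine neighbourhood of the removed points which avoids $D$, the nodes and the $c_i$. Take it so small that $\sigma(U_2)$ lies in an affine open set $Y_2\subset Y|_{U_2}$. Let $\fY_2\subset\fY$ be the corresponding open formal subscheme, and put $U_{12}=U_1\cap U_2$.

Represent a basis of $O$ by sections of $T$ over $U_{12}$, and extend them to relative vector fields $\xi_1,\dots,\xi_h$ on the affine scheme $Y_2|_{U_{12}}$. Introduce variables $a=(a_1,\dots,a_h)$. By formal smoothness, $\fY_2|_{U_{12}}\times\Spf k[[a]]$ has an automorphism $\theta$ over $\fC\times\Spf k[[a]]$ with
\[
 \theta\equiv\mathrm{id}\pmod{(a)},\qquad
 \theta\equiv\mathrm{id}+\sum_l a_l\xi_l\pmod{(s)+(a)^2}.
\]
Gluing $\fY|_{U_1}$ to $\fY_2$ by $\theta$ gives a smooth morphism $\fY^a\to\fC\times\Spf k[[a]]$. Its restriction to $a=0$ is an open part of $\fY$ containing the image of $\tau_0$.

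Let $R$ be the complete local $k[[t,a]]$-algebra which pro-represents the deformations of $\tau_0$ to $\fC$-morphisms $\fC'\to\fY^a$ equal to $\sigma_D$ on $D$.

\subsection{Smoothing combs with flat teeth}

\begin{mlemma}
\begin{enumerate}[(I)]
\item We have $a_1,\dots,a_h\in tR$ and $R/tR\cong\widehat{\cO}_{Q,f}$.
\item The element $t$ is a nonzerodivisor in $R$, and $\dim R=q+1$.
\item Write $a_l=tb_l$. Up to sign, $b=(b_1,\dots,b_h)$ reduces modulo $t$ to the coordinates of $\kappa$ in the basis $[\xi_l]$.
\item The scheme $\kappa^{-1}(0)$ has dimension at most $q-h$ at $f$.
\end{enumerate}
\end{mlemma}

\begin{thm}\label{t:comb}
Assume \eqref{e:star}. There are a discrete valuation ring $\Lambda$, finite over $k[[t]]$, and a $\fC$-morphism $\fC'_\Lambda\to\fY$ which extends $\tau_0$ and $\sigma_D$.
\end{thm}

\begin{proof}
By (II), $\dim R/(b)\ge q+1-h$. By (I), (III) and (IV), $\dim R/(b,t)\le q-h$. So there is a prime $\mathfrak{p}\supset(b)$ with $t\notin\mathfrak{p}$ and $\dim R/\mathfrak{p}=1$. Let $\Lambda$ be the normalization of $R/\mathfrak{p}$. In $\Lambda$ we have $a=tb=0$, so the universal morphism over $\Lambda$ takes values in $\fY$.
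\end{proof}

\subsection{Proof of Main Lemma}

\subsubsection*{(I)}
Set $t=0$, and first consider deformations of $\sigma$ alone, over $k[[a]]$. To first order, the obstruction to deforming $\sigma$ is $\pm\sum a_l[\xi_l]\in O$, so a deformation exists only if $a=0$. It is then trivial, because $H^0(C,T)=0$. This functor is pro-representable with zero tangent space, so it is a reduced point.

Hence over $R/tR$ we have $a=0$, and the universal morphism is equal to $\sigma$ on $C$. The remaining data are deformations of the $f_i$ fixing $f_i(0)$.

\subsubsection*{(II)}
Let $T'=\tau_0^*T_{Y/C}(-D)$. The exact sequence
\[
 0\to\bigoplus_i f_i^*T_{Y_{c_i}}(-1)\to T'\to T\to0
\]
gives $\chi(T')=q-h$. Apply \eqref{e:2} over $k[[t,a]]$, which has dimension $h+1$. It presents $R$ as the quotient of a regular local ring of some dimension $m$ by $m-q-1$ elements. By (I), $\dim R/tR=q$. These elements together with $t$ are therefore part of a system of parameters, and so they form a regular sequence.

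\subsubsection*{(III)}
We work over $A=R/t^2R$, with all rings and modules completed. By (II), multiplication by $t$ identifies $R/tR$ with the square-zero ideal $tA$. As $s=0$ in $A$, the families $\fC$ and $\fY$ are constant over $A$, and
\[
 \theta=\mathrm{id}+t\sum_l b_l\xi_l.
\]
By (I), the universal morphism $\tau$ has the form $\sigma+t\eta_1$ over $U_1\setminus\{c_i\}$ and $\sigma+t\eta_2$ over $U_2$. Here $\eta_1$ and $\eta_2$ are sections of $T\otimes R/tR$, and
\begin{equation}\label{e:4}
 \eta_1-\eta_2=\pm\sum_l b_l\,\sigma^*\xi_l\quad\text{on }U_{12}.
\end{equation}

We compute the pole of $\eta_1$ at $c_i$. Choose relative \'etale coordinates $y$ on $Y$ near $\sigma(c_i)$ which vanish along $\sigma$. In $A[[z,w]]/(zw-t)$ there is a unique expansion
\[
 \tau^*y=\sum_{j\ge0}\alpha_jz^j+\sum_{j\ge1}\beta_jw^j .
\]
By (I), $\alpha_j\in tA$, and $\beta_1$ reduces modulo $t$ to the tangent vector $v_i$ of the universal $i$-th tooth. Substituting $w=t/z$ and using $t^2=0$, we get
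\[
 \tau^*y=\sum_{j\ge0}\alpha_jz^j+t\,\frac{v_i}{z}.
\]
Thus $\eta_1$ has principal part $v_i/z$ at $c_i$. Since $\eta_2$ is regular, the \v{C}ech class of $\eta_1-\eta_2$ is $\pm\sum_i\delta_{c_i}v_i=\pm\kappa$. Comparing with \eqref{e:4} proves (III).

\subsubsection*{(IV)}
Let $Q^\circ\subset Q$ be the open neighbourhood of $f$ on which the first $h$ summands of $\kappa$ form a basis of $O$. The torus $\bG_m^h$ acts on $Q^\circ$ by rescaling the first $h$ teeth. For any point of $Q^\circ$, at most one element of the torus moves it into $\kappa^{-1}(0)$. So the action map
\[
 \bG_m^h\times\bigl(Q^\circ\cap\kappa^{-1}(0)\bigr)\to Q
\]
is injective on closed points, and (IV) follows. \qed

\subsection{Rational points}

\begin{lemma}\label{l:two}
If a smooth variety $Y$ over $k$ has a good point, then the evaluation map $\Hom(\bP^1,Y)\to Y\times Y$ at $0$ and $\infty$ contains a dense open set in its image.
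\end{lemma}

\begin{proof}
Let $y$ be good. Take $\fC=\bP^1\times\Spf k[[s]]$, $\fY=\fC\times Y$, $D=\{0,\infty\}$, and let $\sigma$ be constant with value $y$. Choose $\sigma_D$ to be an arc in $Y\times Y$, centred at $(y,y)$, whose \'etale coordinates are algebraically independent power series. Theorem~\ref{t:comb} and Grothendieck's existence theorem give a rational curve over $\operatorname{Frac}\Lambda$ whose values at $0$ and $\infty$ define the generic point of $Y\times Y$. So some component of $\Hom(\bP^1,Y)$ dominates $Y\times Y$, and Chevalley's theorem applies.
\end{proof}

\begin{thm}\label{t:main}
Let $K$ be the function field of a smooth projective curve $B$ over $k$, and let $X$ be a projective variety over $K$. If the smooth locus of $X_{\overline K}$ has a good point, then $X(K)\neq\emptyset$.
\end{thm}

\begin{proof}
Let $n=\dim X$, which we may assume positive. Let $\cX\to B$ be a flat projective model, and $\cX^{\sm}$ the smooth locus of this morphism. By Lemma~\ref{l:open}, the good points form a dense open subset $\cU\subset\cX^{\sm}$. Apply Lemma~\ref{l:two} over $\overline K$ and spread out. We obtain a dense open subset $\Omega\subset\cU\times_B\cU$ such that every pair in $\Omega$ is joined by a morphism from $\bP^1$ to the corresponding fibre of $\cX^{\sm}$.

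\smallskip
\emph{Step 1: a multisection.}
Cut $X$ by $n$ general hyperplanes defined over the infinite field $K$. The intersection is \'etale over $K$ and lies in $\cU$. Every pair of its distinct geometric points lies in $\Omega$: the other pairs form a set of dimension less than $2n$, and passing through a pair imposes $2n$ conditions.

Take a closed point of the intersection, of degree $d$. We may assume $d\ge2$. It gives a smooth projective curve $C_0$, a separable map $\pi\colon C_0\to B$ of degree $d$, and a $B$-morphism $\sigma_0\colon C_0\to\cX$. Choose a nonempty finite set $\Sigma\subset B$ such that over $B\setminus\Sigma$ the map $\pi$ is \'etale and any two distinct points of a fibre are sent into $\Omega$.

By Section~\ref{s:neron}, there is a smooth morphism $Y_0\to C_0$ with a map to $\cX\times_BC_0$ such that $\sigma_0$ lifts to a section of $Y_0$, and such that $Y_0=\cX^{\sm}\times_BC_0$ over $B\setminus\Sigma$. Fix an integer $N$ at least twice as large as every coefficient of the different of $\pi$.

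\smallskip
\emph{Step 2: a pencil.}
Let $L$ be a line bundle of large degree on $B$. A general $y\in H^0(C_0,\pi^*L)$ defines a map $C_0\to\Tot(L)$ which is a closed immersion over a neighbourhood of $\Sigma$. Its image $\Gamma$ has only nodes, none of them on the zero section. Indeed, where $\pi$ is \'etale, a triple point, a tangency of two branches, or a double point on the zero section each impose two independent conditions on $y$, and these conditions move in one-parameter families.

Let $u$ be the fibre coordinate of $\Tot(L)$. Then $\Gamma$ is defined by the characteristic polynomial $F(u)=u^d+\cdots$ of $y$. It is irreducible over $K$, so $F(0)\ne0$. Choose a nonzero
\[
 g\in H^0\bigl(B,L^{d-1}(-N\Sigma)\bigr)
\]
which does not vanish below any node of $\Gamma$, and form the pencil
\[
 W=\{F(u)+r\,g\,u=0\}\subset\Tot(L)\times\bA^1_r .
\]
It is finite and flat over $B\times\bA^1$. The surface $W$ is smooth at the nodes of $\Gamma=W_0$, because they are not base points.

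After the base change $r=s^2$ to $k[[s]]$, these nodes become singularities of type $A_1$. Blow them up to obtain $\cC$. The special fibre $C$ of $\cC$ is reduced and nodal. It consists of $C_0$ and, for each node of $\Gamma$, a smooth rational curve joining the two branches. By the choice of $\Omega$, the map $\sigma_0$ extends over these rational curves to a $B$-morphism $C\to\cX$ which sends them into $\cX^{\sm}$.

\smallskip
\emph{Step 3: the bad fibres.}
We claim that $\fC$ is constant, as a formal scheme over $B$, above a neighbourhood of $\Sigma$. Trivialize $L$ near $\Sigma$. There $F'(y)$ generates the different. By the choice of $N$, the function $g/F'(y)^2$ is regular on the preimage $V\subset C_0$ of a small affine neighbourhood of $\Sigma$. Substitute $u=y+F'(y)\epsilon$ in $F(u)+s^2gu=0$ and divide by $F'(y)^2$. The equation becomes
\[
 \epsilon+\epsilon^2\Phi(\epsilon)+s^2\frac{g}{F'(y)^2}\bigl(y+F'(y)\epsilon\bigr)=0,
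 \qquad \Phi\in\cO(V)[\epsilon].
\]
By Hensel's lemma it has a solution $\epsilon\in s\,\cO(V)[[s]]$. This defines a $B$-morphism $V\times\Spf k[[s]]\to\fC|_V$. It is the identity modulo $s$, hence an isomorphism by flatness. The claim follows.

We can therefore glue $Y_0|_V\times\Spf k[[s]]$ to the part of $\cX^{\sm}\times_B\fC$ lying over $B\setminus\Sigma$. The result is a smooth morphism $\fY\to\fC$, with a $B$-morphism $\fY\to\cX$ and a section $\sigma$ over $C$. The image of every component of $C$ meets $\cU$, so \eqref{e:star} holds.

Theorem~\ref{t:comb} and Grothendieck's existence theorem now give a $B$-morphism $\cC'_\Lambda\to\cX$. The generic fibre of $\cC'_\Lambda$ is a base change of $W_{k(r)}$. Thus the scheme of $B$-morphisms $W_{k(r)}\to\cX$ is nonempty. It is locally of finite type over $k(r)$, so it has a point over a finite extension $k(S)$, where $S$ is a smooth projective curve over $k$.

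\smallskip
\emph{Step 4: the fibre at infinity.}
The surface $W$ is birational to $\Tot(L)$. Let $\eta$ be the generic point of the zero section; its residue field is $K$. The function $1/r=-gu/F(u)$ is a uniformizer at $\eta$, so $r\colon\Tot(L)\dashrightarrow\bP^1$ is defined and smooth at $\eta$.

Choose $\infty'\in S$ above $r=\infty$. By smoothness, the local ring of the base change to $S$ at $(\eta,\infty')$ is a discrete valuation ring. It is a $K$-algebra with residue field $K$, and its fraction field is the function field of a component of $W_{k(S)}$. By Step 3, $X$ has a point over this fraction field. Since $X$ is proper, that point specializes to a point of $X(K)$.
\end{proof}

\section{Remarks on curves of excess dimension}\label{s:3}

\subsection{}
From now on $k$ has characteristic $p>0$. If the teeth are not flat, the proof of (II) breaks down. We show that virtual classes still control one source of varieties without rational points.

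Let $G$ be $\mu_p$ or $\alpha_p$, acting on a smooth projective variety $Z$ over $k$. Since $G$ has order $p$, either there is a fixed point or the action is free. In the first case, every twist of $Z$ by a $G$-torsor over $K$ has a rational point.

In the second case $X=Z/G$ is smooth and projective, and the twist of $Z$ by a nontrivial torsor over $k(t)$ has no rational point. Indeed, a point would give a map $\bP^1\to X$ along which $Z\to X$ pulls back to an extension of that torsor, whereas $H^1(\bP^1,G)=0$.

\subsection{}
Chow groups are taken with rational coefficients, and cohomology is $\ell$-adic. The stack $\mbar_{g,n}(Z,\beta)$ is proper with finite diagonal \cite{AO}. It carries a virtual class defined as in \cite{B1,BF}; see \cite{Po} for positive characteristic. Let $\lambda_g$ denote the top Chern class of the Hodge bundle.

\begin{thm}\label{t:vir}
Suppose that $G$ acts freely on $Z$. Let $g\ge1$ if $G=\mu_p$, and $g=1$ if $G=\alpha_p$. For all $n\ge1$, all numerical curve classes $\beta$ and all $\gamma_i\in H^*(Z,\bQ_\ell)$,
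\[
 \int_{[\mbar_{g,n}(Z,\beta)]^{\vir}}\lambda_g\prod_{i=1}^n ev_i^*\gamma_i=0 .
\]
\end{thm}

As in Behrend's proof of the product formula \cite{B2}, we prove an identity on a stack which does not involve the target, and then pull it back. Let $P\to\mbar_{g,1}$ parametrize $G$-torsors on the curve, trivialized at the marked point. Let $e$ be the section given by the trivial torsor.

Write $J$ for the relative Jacobian of multidegree zero, and $E$ for its Lie algebra, which is dual to the Hodge bundle. Let $\varphi\colon E\to E$ be the $p$-linear Frobenius operator. Then $P=J[p]$ for $G=\mu_p$, and $P=\ker\varphi$ for $G=\alpha_p$. The stack $P$ is not proper.

\begin{lemma}\label{l:lambda}
For $G$ and $g$ as in Theorem~\ref{t:vir}, we have $\lambda_g\cap[e]=0$ in $A_*(P)$.
\end{lemma}

\begin{proof}
Let $G=\alpha_p$ and $g=1$. The Hasse invariant shows that $\lambda_1$ is represented by a cycle on the supersingular points. Over these points $P$ is the whole line $E$, in which the origin is rationally equivalent to zero.

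Now let $G=\mu_p$. By \cite{KV}, $\mbar_{g,1}$ has a finite flat cover by a smooth projective scheme $S$, and it suffices to work over a component of $S$. Multiplication by $p$ on the semi-abelian scheme $J$ is flat, so $P\to S$ is flat. Put $c=c_g(E)=(-1)^g\lambda_g$. We prove
\begin{equation}\label{e:5}
 c\cap[P]=c\cap[e]\qquad\text{and}\qquad c\cap[P]=p^{2g}\,c\cap[e].
\end{equation}
Together these imply the lemma.

Let $z\in A^g(J)$ be the class of the zero section, so that $e^*z=c$. The cycle $[P]$ is the flat pullback of the zero section by $[p]$, and $[p]\circ e=e$. Hence
\[
 z\cap[P]=e_*(e^*[p]^*z)=c\cap[e]\quad\text{in }A_*(P).
\]
By \cite{AHP}, $A^*(J)$ is a finite direct sum of subspaces, indexed by $i\ge0$, on which every $[m]^*$ acts by $m^i$. The summand with $i=0$ is $A^*(S)$. Write $z=\sum z_i$ accordingly. Multiplication by $p+1$ is the identity on $P$, so $z_i$ restricts to zero on $P$ for $i>0$. In particular $z_0=e^*z=c$. Thus $z\cap[P]=c\cap[P]$, which proves the first equality.

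For the second, we use that $c$ is represented by a cycle on the locus where $\varphi$ is nilpotent. This is due to van der Geer \cite{vdG}, and we recall the argument. Let $\rho\colon\mathrm{Fl}\to S$ be the bundle of complete flags in $E$, with graded pieces $L_1,\dots,L_g$. The flags preserved by $\varphi$ form the zero scheme of a section of a bundle $\mathcal N$ of rank $g(g-1)/2$. Over an ordinary curve this scheme is finite and nonempty, so $\rho_*c_{\mathrm{top}}(\mathcal N)=\nu[S]$ with $\nu>0$. On the zero scheme, $\varphi$ induces sections of the $L_i^{1-p}$, and $\varphi$ is nilpotent where they all vanish. Hence
\[
 \rho_*\Bigl(c_{\mathrm{top}}(\mathcal N)\prod_i c_1(L_i^{1-p})\Bigr)=\nu(1-p)^g\,c
\]
is represented by a cycle on that locus.

Over this locus $J$ is an abelian scheme of $p$-rank zero. So there $P$ is finite flat of degree $p^{2g}$ and supported on $e$. Flat pullback gives the second equality in \eqref{e:5}.
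\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vir}]
Let $\fM=\fM_{g,n}$ be the stack of prestable curves. Let $\fP$ be the pullback of $P$ along the flat map $\fM\to\mbar_{g,1}$. Contracting rational components does not change $J$ or $E$. Thus $\fP$ parametrizes $G$-torsors on prestable curves, trivialized at the first marking, and $\lambda_g\cap e_*[\fM]=0$ in $A_*(\fP)$ by Lemma~\ref{l:lambda}.

The quotient map $\pi\colon Z\to X$ is a universal homeomorphism. Hence $\pi_*$ is injective on numerical curve classes, and $\gamma_i=\pi^*\gamma_i'$ for some classes $\gamma_i'$. Put
\[
 M=\mbar_{g,n}(X,\pi_*\beta)\times_{ev_1,X}Z .
\]
This stack is proper. Pulling back the torsor $\pi$ defines a representable morphism $\psi\colon M\to\fP$, and the square
\[
\xymatrix{
 \mbar_{g,n}(Z,\beta)\ar[r]^-{j}\ar[d] & M\ar[d]^{\psi}\\
 \fM\ar[r]^-{e} & \fP
}
\]
is cartesian.

Twisting $Z$ by the universal torsor gives a \emph{smooth} family over the universal curve of $\fP$, and $M$ is open in its stack of sections. Therefore $\psi$ has the usual perfect obstruction theory for sections of a smooth family \cite[Section 6]{BF}. Along $e$ it restricts to the obstruction theory of $\mbar_{g,n}(Z,\beta)$.

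The virtual pullback $\psi^!$ commutes with Chern classes and with pushforward by closed immersions \cite{M}. Working over an open substack of $\fM$ of finite type, we obtain
\[
 j_*\bigl(\lambda_g\cap[\mbar_{g,n}(Z,\beta)]^{\vir}\bigr)
 =\psi^!\bigl(\lambda_g\cap e_*[\fM]\bigr)=0 .
\]
Integrating against $\prod ev_i^*\gamma_i'$ on $M$ proves the theorem.
\end{proof}

\section{Applications to Fano varieties}\label{s:4}

We first check that Theorem~\ref{t:main} reaches varieties with no free curves. Let $n$ and $d$ be positive integers with
\begin{equation}\label{e:6}
 \frac{n+1}{p}<d\le\frac{n-2}{p-1}.
\end{equation}
For each $p$, such a $d$ exists for all large $n$; one example is $(p,n,d)=(2,6,4)$. For a general form $F$ of degree $pd$ over $\overline K$, let
\[
 X_F=\{y^p=F(x_0,\dots,x_n)\}\subset\bP(1^{n+1},d).
\]
Its anticanonical bundle is $\cO(r)$, with $r=n+1-(p-1)d\ge3$. Koll\'ar showed that $X_F$ has isolated singularities and is not separably uniruled \cite{K1}, \cite[V.5]{K2}. In particular its smooth locus contains no free rational curve.

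\begin{corollary}\label{c:covers}
Let $X$ be a projective variety over $K$. Suppose that $X_{\overline K}$ has an open subset isomorphic to the smooth locus of such a variety $X_F$, or to a product of these loci. Then $X(K)\ne\emptyset$.
\end{corollary}

\begin{proof}
A tuple of good points is good in the product, as one sees from curves which are constant in all factors but one. By Theorem~\ref{t:main}, it suffices to find a good point of $X_F^{\sm}$.

On the chart $x_0=1$ write $F=F_0+F_1+\dots+F_{pd}$, where the $F_j$ are general forms of degree $j$ in $n$ variables. The point $x$ above the origin is smooth, and $T_xX_F=\ker F_1\oplus\overline K$. The line through the origin with direction $v$ lifts to $X_F$ exactly when $[v]$ lies in
\[
 V=\{F_j=0\text{ for all }p\nmid j\}\subset\bP^{n-1}.
\]
The lift is unique, and is given by
\[
 w\longmapsto\Bigl(wv,\ \sum_j F_{pj}(v)^{1/p}w^j\Bigr).
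\]
Now $V$ is a general complete intersection of dimension $n-1-(p-1)d=r-2\ge1$. So it is integral and spans $\ker F_1$, and a general lift avoids the finitely many singular points. Counting the two parameters of reparametrization, the maps of degree one with $0\mapsto x$ form a scheme of dimension $r$. Thus the general lifts are flat.

Their tangent vectors are $(v,F_p(v)^{1/p})$. Since $V$ spans $\ker F_1$, a linear relation among these vectors would make $F_p|_V$ the $p$-th power of a linear form. This fails for general $F_p$. Otherwise every ratio of linear forms would be a $p$-th power in the function field of $V$, which is impossible as $\dim V>0$. Hence $x$ is good.
\end{proof}

\begin{remark}
If $F$ is defined over $K$, Tsen's method gives a point of $X_F$ itself, possibly a singular one. Corollary~\ref{c:covers} applies to every form of the smooth locus and to every projective compactification of it. The theorem of \cite{dJS} applies to none of them.
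\end{remark}

Finally, let $Z$ be a smooth projective variety over $k$. For a class $\gamma$, write $\Str(\gamma\,*)$ for the supertrace of small quantum multiplication by $\gamma$. For $\gamma=1$ this is the Euler characteristic.

\begin{corollary}\label{c:fixed}
Suppose that $\Str(\gamma\,*)\ne0$ for some $\gamma$. Then every action of $\mu_p$ or $\alpha_p$ on $Z$ has a fixed point, and all the resulting twisted forms of $Z$ over $K$ have rational points.
\end{corollary}

\begin{proof}
On $\mbar_{1,1}$, the class $\lambda_1$ is $\frac1{24}$ times the pushforward of $[\mbar_{0,3}]$ by the gluing map. The genus reduction axiom \cite{B1,Po} therefore gives
\[
 \sum_\beta q^\beta\int_{[\mbar_{1,1}(Z,\beta)]^{\vir}}\lambda_1\,ev_1^*\gamma=\frac1{24}\Str(\gamma\,*).
\]
If there is no fixed point, the action is free and the left side vanishes by Theorem~\ref{t:vir}.
\end{proof}

We do not know whether every smooth Fano variety in characteristic $p$ satisfies the hypothesis of Corollary~\ref{c:fixed}.

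\begin{thebibliography}{KMM}

\bibitem[AO]{AO} D.~Abramovich and F.~Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. \textbf{276} (2001).

\bibitem[AHP]{AHP} G.~Ancona, A.~Huber and S.~Pepin Lehalleur, \emph{On the relative motive of a commutative group scheme}, Algebr. Geom. \textbf{3} (2016).

\bibitem[B1]{B1} K.~Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. \textbf{127} (1997).

\bibitem[B2]{B2} K.~Behrend, \emph{The product formula for Gromov--Witten invariants}, J. Algebraic Geom. \textbf{8} (1999).

\bibitem[BF]{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997).

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[E]{E} H.~Esnault, \emph{Varieties over a finite field with trivial Chow group of 0-cycles have a rational point}, Invent. Math. \textbf{151} (2003).

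\bibitem[vdG]{vdG} G.~van der Geer, \emph{Cycles on the moduli space of abelian varieties}, in: Moduli of curves and abelian varieties, Vieweg, 1999.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[dJS]{dJS} A.~J.~de Jong and J.~Starr, \emph{Every rationally connected variety over the function field of a curve has a rational point}, Amer. J. Math. \textbf{125} (2003).

\bibitem[K1]{K1} J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem[K2]{K2} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KMM]{KMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. \textbf{1} (1992).

\bibitem[KV]{KV} A.~Kresch and A.~Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004).

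\bibitem[M]{M} C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. \textbf{21} (2012).

\bibitem[Pa]{Pa} J.~Pardon, \emph{Universally counting curves in Calabi--Yau threefolds}, arXiv:2308.02948.

\bibitem[Po]{Po} F.~Poma, \emph{Gromov--Witten theory of tame Deligne--Mumford stacks in mixed characteristic}, arXiv preprint, 2011.

\bibitem[WW]{WW} J.~Waldron and J.~Witaszek, \emph{An irregular smooth Fano fourfold in positive characteristic}, arXiv:2609.29924.

\bibitem[Z]{Z} A.~Zinger, \emph{A sharp compactness theorem for genus-one pseudo-holomorphic maps}, Geom. Topol. \textbf{13} (2009).

\end{thebibliography}

\end{document}
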